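# Dynamical Cooling of One Trapped Atom: Any Level and Any Recoil in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the laser cooling of a single harmonically trapped atom, keeping the photon recoil to all orders. We prove that three different pulses per axis suffice to pump the atom into any chosen level of a trap in $D=1,2,3$ dimensions, for every value of the Lamb-Dicke parameter $\eta$. The cooling time is polynomial in $\eta$, in $1/\eta$, in the quantum numbers and in the logarithm of the inverse error. For a fixed level and large $\eta$ it is at most of order $\eta^{2D+2}$, up to logarithms. In one dimension the same scaling holds for any fixed finite superposition of levels. We also prove that one-dimensional schemes with weak pulses of a single wave number need a time exponential in $\eta^2$ to reach the ground state with error $\eta^{-2}$.

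## I. INTRODUCTION

Dark-state cooling collects atoms in a state that does not absorb light but is fed by spontaneous emission. For a trapped atom, its difficulty depends on the Lamb-Dicke parameter $\eta$, whose square is the recoil energy in units of the trap quantum. For $\eta\ll1$ an emitted photon seldom changes the trap level. For $\eta>1$ each photon spreads the atom over many levels, and a dark state alone does not guarantee cooling. The atom may be heated away, or be held in other levels that are almost dark.

Morigi *et al.* [1] addressed this regime by alternating confining and emptying pulses, and found numerically a ground-state population of about 90% at $\eta=5$. A shaped laser profile gives about 80% in a harmonic trap [2]. Santos and Lewenstein [3] extended the method of Ref. [1] to excited levels. They used zeros of the Franck-Condon factors, which occur only at special values of $\eta$, and simulated cooling into the levels 1 and 2. In two dimensions they also obtained dark levels from the interference of two lasers, a mechanism which they found to fail above $\eta\simeq4$.

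Beams with different Lamb-Dicke parameters allow more general dark states [4,5]. The work closest to ours is that of Carvalho *et al.* [6], who stabilized finite superpositions in one dimension. They studied them at $\eta\lesssim0.2$, where the recoil is a small correction. Experiments outside the Lamb-Dicke regime have demonstrated ground-state cooling [7], dissipative preparation of Fock states [8], and stabilization of cat-state manifolds at $\eta\simeq0.5$ [9]. A recent proposal produces mixtures of Fock states up to $\eta\simeq0.5$ [10]. To our knowledge, none of these schemes comes with a proof of convergence at arbitrary recoil, or with a bound on its duration.

In this paper we give a scheme for which both can be proved, without any condition on $\eta$ or on the level. Its elementary pulses are known. The pair of adjacent confinement pulses comes from Refs. [1,3], and the two-beam carrier pulse from Ref. [6]. The new elements are bounds on their rates that hold up to arbitrarily high levels, a schedule under which the recoil itself searches for the target, and the resulting cooling times.

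Sec. II describes the model. In Sec. III we show that a single wave number is exponentially slow, and we bound the rates of our pulses. Sec. IV treats cooling into an arbitrary level, and Sec. V cooling into a superposition. Limitations are discussed in Sec. VI, and Sec. VII contains the conclusions.

## II. MODEL

We use the model of Ref. [3]. An effective two-level atom of width $\gamma$ moves in a $D$-dimensional harmonic trap of frequency $\omega\gg\gamma$. It is weakly driven on a Raman transition with Rabi frequency $\Omega$. Time is measured in units of $2\gamma/\Omega^2$. The trap levels are $n=(n_1,\dots,n_D)$, and we write $N=|n|=\sum_jn_j$ and $X_j=a_j+a_j^\dagger$. The displacement operator is $U(\alpha)$.

A pulse along the axis $j$ has detuning $s\omega$, with $s$ an integer, and a field
$$f=\sum_iA_ie^{i\kappa_iX_j},\qquad |\kappa_i|\le\eta,\qquad\sum_i|A_i|\le1 .\tag{1}$$
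Each $\kappa_i$ is set by the angle between two Raman beams, and copropagating beams give $\kappa=0$. Refs. [1,3] use $\kappa=\eta$ only. The last condition in Eq. (1) prevents any gain of speed through a higher intensity.

Keeping the resonant terms, the level $n$ scatters photons at the rate
$$\Gamma_n=|\langle n_j+s|f|n_j\rangle|^2\le1 ,\tag{2}$$
which vanishes if $n_j+s<0$. The absorption leads to $l=n+se_j$, where $e_j$ is a unit vector. The emission then leads to $n'$ with probability
$$P(n'\leftarrow l)=\int d^2u\,\mathcal W(u)\prod_{j=1}^D|\langle n'_j|e^{i\eta u_jX_j}|l_j\rangle|^2 .\tag{3}$$
The emission pattern $\mathcal W$ is a bounded probability density on the unit sphere. The populations obey
$$\dot\rho_n=-\Gamma_n\rho_n+\sum_{n'}P(n\leftarrow n'+se_j)\,\Gamma_{n'}\rho_{n'} .\tag{4}$$

We regard Eq. (4) as a jump process on all the levels, without truncation, and denote its averages by $\mathbb E$. The letters $c$ and $C$ stand for positive constants that depend only on $D$ and $\mathcal W$.

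## III. ONE DIMENSION

### A. Cooling into the ground state with a single wave number

We first show why other values of $\kappa$ are needed. Let $D=1$ and $\eta\ge2$, and allow only $\kappa=\pm\eta$. Let the density of $u_1$ be proportional to $1+\beta u_1^2$ with $|\beta|\le1$, which covers isotropic and dipole emission.

*For any sequence of detunings, red or blue, and any pulse durations, raising $\rho_0$ from at most $1/2$ to $1-\epsilon$, with $\epsilon\le1/44$, takes a time*
$$T\ge\frac{\epsilon}{35}\exp\left[\min\left(\frac1{176\,\epsilon},\frac{\eta^2}{16}\right)\right].\tag{5}$$

The reason is that the level 1 is always fed together with the level 0, and the pulses that distinguish them well are extremely weak.

#### 1. Feeding of the two lowest levels

Put $h(\alpha)=e^{-\alpha^2/2}\alpha^l/\sqrt{l!}$ and $v(\alpha)=1+\beta\alpha^2/\eta^2$. For $\alpha>0$ one has $|\langle0|U(\alpha)|l\rangle|=h$ and $|\langle1|U(\alpha)|l\rangle|=|h'|$. We claim that, for all $l$,
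$$\frac{P(1\leftarrow l)}{P(0\leftarrow l)}=\frac{\int_0^\eta vh'^2\,d\alpha}{\int_0^\eta vh^2\,d\alpha}\ge\frac1{10}.\tag{6}$$

Take first $\beta\le0$, so that $v'\le0$, and $l\ge1$. Let $a=\min(\sqrt l,\eta)$ and $z=h'/h=l/\alpha-\alpha$. On $(0,a]$ we have $z\ge0$ and $z'\le-2$. Hence
$$\int_0^avh'^2=\tfrac12\big[vzh^2\big]_0^a-\tfrac12\int_0^a(v'z+vz')h^2\ge\int_0^avh^2 .$$
If $a=\eta$ the ratio is at least 1. Otherwise we use $z(a+t)\le-t$ for $t\ge0$, and $z(a-t)\le3t$ for $0\le t\le1/2$. These give
$$\int_a^\eta vh^2\le\tfrac{\sqrt\pi}{2}\,v(a)h(a)^2,\qquad\int_0^avh^2\ge\tfrac38\,v(a)h(a)^2 ,$$
so the ratio exceeds $0.29$.

For $l=0$ the ratio is at least $v(1)\frac2{\sqrt\pi}\int_0^1\alpha^2e^{-\alpha^2}d\alpha>0.21\,v(1)$, and $v(1)\ge3/4$. Finally, for $\beta>0$ we have $1\le v\le2$, so the ratio is at least half its value at $\beta=0$. This proves Eq. (6).

#### 2. Emptying of the two lowest levels

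Both levels are dark if $s<-1$. Otherwise put $l=s+1$ and $\pi_l=e^{-\eta^2}\eta^{2l}/l!$. Up to a common factor not larger than 1,
$$\Gamma_0=\pi_l\,\frac{l}{\eta^2},\qquad\Gamma_1=\pi_l\,\frac{(l-\eta^2)^2}{\eta^2}.$$
Let $y=(l-\eta^2)^2/\max(l,\eta^2)$. From $l!\ge(l/e)^l$ we obtain $-\ln\pi_l\ge l\ln(l/\eta^2)-l+\eta^2\ge y/2$. Also $l/\eta^2\le\max(2,4y)$. Therefore
$$\Gamma_1\le\max(2y,4y^2)\,e^{-y/2}\le35\,e^{-y/4}.$$

Suppose that $\Gamma_1>K\Gamma_0$ for some $K\ge2$. Then $y\ge K/2$ if $l\ge\eta^2/2$, and $y\ge\eta^2/4$ otherwise. Every pulse thus satisfies
$$\Gamma_1\le K\Gamma_0+\zeta,\qquad\zeta=35\,e^{-\min(K/8,\;\eta^2/16)} .\tag{7}$$

#### 3. Cooling time

Consider $\Phi=\rho_0-10\rho_1$. Eqs. (4), (6) and (7) give
$$\dot\Phi\le\Gamma_0(10K\rho_1-\rho_0)+10\zeta .$$
The bracket can be positive only when $\Phi<1-1/K$. Since $\Phi(0)\le1/2$, it follows that $\Phi(T)\le1-1/K+10\zeta T$. On the other hand $\Phi(T)\ge1-11\epsilon$. The choice $K=1/(22\epsilon)$ yields Eq. (5).

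### B. Rates of the confinement pulses

A single red sideband leaves some levels almost dark. Refs. [1,3] observed that a second, adjacent sideband cures this. We now prove it quantitatively.

*If $S\ge1$ is an integer and $\eta\sqrt n\ge4(S+1+\eta^2)$, then*
$$|\langle n-S|e^{i\eta X}|n\rangle|^2+|\langle n-S-1|e^{i\eta X}|n\rangle|^2\ge\frac1{9\eta\sqrt n}.\tag{8}$$

The real numbers $\phi_l=\langle l|U(\eta)|n\rangle$ have the same moduli as the Franck-Condon factors. The state $U(\eta)|n\rangle$ is an eigenvector of $(a^\dagger-\eta)(a-\eta)$ with eigenvalue $n$. With $b_l=\eta\sqrt l$ and $d_l=l+\eta^2-n$, this reads
$$b_{l+1}\phi_{l+1}+b_l\phi_{l-1}=d_l\phi_l .$$
Put $y_l=b_{l+1}\phi_l\phi_{l+1}$. The recurrence implies
$$y_l+y_{l-1}=d_l\phi_l^2,\qquad b_{l+1}^2\phi_{l+1}^2-b_l^2\phi_{l-1}^2=d_l(y_l-y_{l-1}).$$
We introduce the quadratic form, of Turán type,
$$Q_l=b_{l+1}^2(\phi_l^2+\phi_{l+1}^2)-(d_l+\tfrac12)y_l .$$
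The two relations give $Q_l-Q_{l-1}=(\eta^2-d_l/2)\phi_l^2$. Since $Q_{-1}=0$, we arrive at the exact identity
$$Q_l=\frac12\sum_{i\le l}(n+\eta^2-i)\,\phi_i^2 .\tag{9}$$
It relates two neighbouring factors to an average in which the oscillations no longer matter.

Let $Y=i-n-\eta^2$, with $i$ distributed according to $\phi_i^2$. Its moments are those of $a^\dagger a-n+\eta X$ in the state $|n\rangle$:
$$\mathbb EY=0,\qquad\mathbb EY^2=\sigma^2=\eta^2(2n+1),\qquad\mathbb EY^4=\tfrac32\sigma^4+\sigma^2+\tfrac32\eta^4 .$$
Write $b=\eta\sqrt n$ and $d=S+1+\eta^2\le b/4$. Then $\sigma^2\ge32d^2$, so $\mathbb EY^4\le2\sigma^4$. Hölder's inequality gives $\mathbb E|Y|\ge\sigma^3/(\mathbb EY^4)^{1/2}\ge b$.

For $l=n-S-1$ the sum in Eq. (9) runs over $Y\le-d$. Hence
$$Q_l\ge\tfrac12\left(\tfrac12\mathbb E|Y|-d\right)\ge b/8 .$$
On the other hand $b_{l+1}\le b$ and $|d_l+\frac12|\le b/4$, so $Q_l\le\frac98b^2(\phi_l^2+\phi_{l+1}^2)$. Eq. (8) follows.

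### C. Condition for a unique dark level

The carrier amplitude is $F_n=\langle n|e^{i\kappa X}|n\rangle=e^{-x/2}L_n(x)$, where $x=\kappa^2$ and $L_n$ is a Laguerre polynomial. As in Ref. [6], we take $s=0$ and
$$f=\tfrac12\left(e^{i\kappa X}-A\right),\qquad|A|\le1 .\tag{10}$$
The level $m$ is dark if $A=F_m$. We need every other level, however high, to stay bright.

*If $0<x\le1/[8(m+1)]$ and $|A-F_m|\le x/8$, then*
$$\Gamma_n\ge x^2/40\qquad\text{for all }n\ne m .\tag{11}$$

Let $H_n=L_n^{(1)}(x)$ and $\nu_n=x/(n+1)$. The Laguerre recurrences are $L_{n+1}=L_n-\nu_nH_n$ and $H_{n+1}=H_n+L_{n+1}$. For $y=nx\le1$ the power series alternate with decreasing terms, so
$$1-y\le L_n\le\left(1-\frac y2\right)^2,\qquad1-\frac y2\le\frac{H_n}{n+1}\le1-\frac y2+\frac{y^2}{12}.\tag{12}$$
Thus $L_m>7/8$, and $L_n$ falls by at least $x/2$ at each step up to $n_0=\lfloor1/x\rfloor>m$.

For higher levels we use a discrete analogue of the Sonin function [11],
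$$G_n=L_n^2+c_n\left(H_n-\tfrac12L_n\right)^2,\qquad c_n=\frac{\nu_n}{1-\nu_n/4}.$$
It also equals $L_{n+1}^2+c_n(H_{n+1}-\frac12L_{n+1})^2$, because the recurrences reduce both expressions to $(L_nL_{n+1}+\nu_nH_n^2)/(1-\nu_n/4)$. Since $c_n$ decreases, $G_{n+1}\le G_n$.

At $n_0$ we have $7/8<y\le1$, $(n_0+1)x\le9/8$ and $\nu_{n_0}\le1/64$. Eq. (12) then gives $G_{n_0}<0.101+0.444<9/16$. Hence $|L_n|<3/4$ for all $n\ge n_0$.

Altogether $|L_n-L_m|\ge x/2$ for every $n\ne m$. As $e^{-x/2}\ge15/16$, we obtain $|F_n-A|\ge11x/32$, which proves Eq. (11).

## IV. COOLING INTO AN ARBITRARY LEVEL IN $D$ DIMENSIONS

### A. Cooling mechanism

Let $m$ be the target level and $m_*=\max_jm_j$. Put
$$x=\min\left\{\eta^2,\frac1{8(m_*+1)}\right\},\qquad g=\frac{x^2}{40},\qquad\Lambda=\eta+\frac{m_*+1}{\eta}.$$
For an error $0<\epsilon\le1/2$ we take $p=\lceil C\ln(\Lambda/\epsilon)\rceil\ge3$, with $C$ sufficiently large, and define
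$$S=m_*+\lceil2(p+1)\eta^2\rceil,\qquad R=\frac{81DS^2}{\eta^2},\qquad k=\left\lceil\frac{8R}{\eta^2}\right\rceil,$$
$$t_d=D\lceil4k/g\rceil,\qquad M=12\,p(p+1)\,\eta^2t_d .\tag{13}$$
These values satisfy $R\ge\max(p,\eta^2,|m|+D)$ and $M\ge9R$. All pulses have unit duration, and a cycle has two stages:

- **Confinement stage.** A round consists of the two pulses $s=-S$ and $s=-S-1$, with $\kappa=\eta$, along each axis. We apply $p\lceil400\eta M^{3/2}/S\rceil$ rounds. The target is dark because $S>m_*$.
- **Dark-state stage.** A round consists of the pulse (10), with $\kappa^2=x$ and $A=F_{m_j}$, along each axis $j$. The rounds are repeated for a time $t_d$.

Let $N_0$ be such that the initial probability of $N>N_0$ is at most $\epsilon/3$. For a thermal state with $\bar n$ quanta per axis, $N_0=D(\bar n+1)\ln(3D/\epsilon)$ suffices. In the first confinement stage we replace $M$ by $\max(M,N_0)$. Our main result is the following.

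*For every $\eta>0$ and every level $m$, these cycles leave the atom in $m$ with probability at least $1-\epsilon$ after a time*
$$T\le C\left[(m_*+1+\eta^{-2})^3\,\Lambda^{2D+2}\,\ln^{2D+7}\frac\Lambda\epsilon+\frac{N_0^{3/2}}\eta\right].\tag{14}$$

The derivation uses only the following property of the $D$ dark-state pulses.

**(P)** They have $s=0$, their rates vanish on a finite nonempty set $\mathcal D$, and outside $\mathcal D$ their rates add up to at least $g$, where $0<g\le\min(1,\eta^4)$.

By Eq. (11), this holds with $\mathcal D=\{m\}$. For use in Sec. V we allow a general $\mathcal D$. Then $m$ denotes any of its elements, and $m_*$ the largest quantum number occurring in it.

### B. Heating by the recoil

For one mode and $z\ge1$, normal ordering gives
$$\langle l|U^\dagger(\alpha)z^{a^\dagger a}U(\alpha)|l\rangle=z^le^{(z-1)|\alpha|^2}\sum_{i=0}^l\binom li\frac{y^i}{i!},\qquad y=\frac{(z-1)^2|\alpha|^2}{z}.$$
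The sum is at most $e^{ly}$. We set $z=e^\theta$ with $0\le\theta\le1$, so that $z-1\le2\theta$ and $(z-1)^2/z\le2\theta^2$. We then multiply over the axes, using $\sum_j|\alpha_j|^2\le\eta^2$. If an emission changes the total quantum number from $L$ to $N'$, we find
$$\mathbb E\,e^{\theta(N'-L)}\le e^{2\eta^2\theta(1+\theta L)} .\tag{15}$$
In addition $\mathbb EN'\le L+\eta^2$, since a displacement of a Fock state adds $|\alpha|^2$ quanta on average.

Let $V_B(N)=(N+B)^p$ with $B\ge p$. Its logarithm is concave, so $V_B(N')\le V_B(N)e^{\theta(N'-N)}$ with $\theta=p/(N+B)$. Consider a scattering event that starts at $N$ and has $s\le0$. Then $L=N+s$ and $\theta L\le p$, and Eq. (15) gives
$$\mathbb E\,V_B(N')\le V_B(N)\exp\left\{\frac{p\,[s+2(p+1)\eta^2]}{N+B}\right\}.\tag{16}$$

### C. Confinement stage

*An atom that starts this stage with $N\le M$ ends it with $N\le3R$, except with probability at most $3\cdot2^{-p}$.* The argument holds for any $M\ge R$, so it also covers the first cycle.

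Here the exponent in Eq. (16) is never positive, so every $V_B$ is a nonnegative supermartingale. We apply the maximal inequality twice. The probability that $N$ ever exceeds $3M$ is at most $V_M(M)/V_M(3M)=2^{-p}$. Once $N\le R$, the probability that it later exceeds $3R$ is at most $V_R(R)/V_R(3R)=2^{-p}$.

It remains to bound the time spent in the range $R<N\le3M$. In this range the most excited axis has $\eta\sqrt{n_j}>9S\ge4(S+1+\eta^2)$. By Eq. (8), the rates in a round add up to at least $r=1/(9\eta\sqrt{3M})<1$. A round that starts in the range therefore scatters a photon with probability at least $1-e^{-r}\ge r/2$.

Each photon lowers the mean of $N$ by at least $S-\eta^2\ge S/2$. By optional stopping, the mean number of rounds until one of them ends outside the range is at most
$$\frac{3M}{Sr/4}<\frac{200\,\eta M^{3/2}}S .$$
The stage consists of $p$ blocks, each at least twice this long. By Markov's inequality, the atom remains in the range through all of them with probability at most $2^{-p}$. Adding the three probabilities proves the claim.

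### D. Dark-state stage

*An atom that starts this stage in a level $n$ with $|n|\le3R$ ends it in $\mathcal D$ with probability at least $q=cR^{-D}$. It ends with $N>M$ with probability at most $2\cdot2^{-p}$.*

#### 1. Random walk in phase space

Since $s=0$, the absorption does not change the level. The rates therefore affect only the waiting times. The visited levels form the Markov chain with kernel (3), stopped at $\mathcal D$. This chain reaches $\mathcal D$ within $k$ steps with probability at least $P^k(m\leftarrow n)$, where $P^k$ is the $k$-step kernel without stopping.

On diagonal states, Eq. (3) is the random displacement $U(\eta\xi)$, where $\xi_j=u_je^{i\varphi_j}$ and the phases are independent and uniform. The phase average keeps the state diagonal, and successive displacements add. Hence
$$P^k(m\leftarrow n)=\mathbb E\,|\langle m|U(\alpha)|n\rangle|^2,\qquad\alpha=\eta\,(\xi^{(1)}+\dots+\xi^{(k)}).\tag{17}$$

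We now use the local limit theorem (Theorem 19.1 of Ref. [12]). It concerns independent, identically distributed vectors with zero mean and finite positive definite covariance. If some power of the modulus of their characteristic function is integrable, then for large $k$ their sum divided by $\sqrt k$ has a density, which converges uniformly to the Gaussian one.

The vector $\xi\in\mathbb R^{2D}$ is bounded and centred, and its covariance is positive definite. Its characteristic function at $w\in\mathbb C^D$ is $\int d^2u\,\mathcal W\prod_jJ_0(|w_j|u_j)$. This is $O(|w|^{-1/2})$, because $|J_0(y)|\le\min(1,|y|^{-1/2})$ and $\mathcal W$ is bounded. The theorem therefore applies.

Consequently, for $k\ge k_0(D,\mathcal W)$ the density of $\alpha$ is at least $c(\eta^2k)^{-D}$ on the ball $|\alpha|^2\le\eta^2k$. The condition $k\ge k_0$ holds by our choice of $p$, since $k\ge p^2$.

The standard Laguerre integrals give
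$$\int\frac{d^{2D}\alpha}{\pi^D}|\langle m|U(\alpha)|n\rangle|^2=1,\qquad\int\frac{d^{2D}\alpha}{\pi^D}|\alpha|^2|\langle m|U(\alpha)|n\rangle|^2=|m|+|n|+D .$$
The second integral is at most $4R\le\eta^2k/2$. At least half of the first integral thus comes from the ball. As $\eta^2k\le9R$, we conclude that
$$P^k(m\leftarrow n)\ge cR^{-D}.\tag{18}$$

#### 2. Waiting times and heating

Outside $\mathcal D$, every time interval of length $D$ carries an integrated rate of at least $g$. Given the sequence of visited levels, each waiting time has mean at most $D(1+1/g)\le2D/g$. Up to $k$ steps thus take a mean time of at most $t_d/2$, and they fit into the stage with probability at least $1/2$. Together with Eq. (18), this proves the first claim.

By Eq. (16), each photon multiplies the mean of $V_{M/3}$ by at most $e^{1/(2t_d)}$. The scattering rate is at most 1, so the whole stage multiplies it by at most $\exp[t_d(e^{1/(2t_d)}-1)]<2$. Initially $N\le M/3$. The final probability of $N>M$ is then at most $2V_{M/3}(M/3)/V_{M/3}(M)=2\cdot2^{-p}$.

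### E. Cooling time

We combine the two stages as in the drift and minorization method for Markov chains [13]. A cycle that starts with $N\le M$ ends in $\mathcal D$ with probability at least $(1-3\cdot2^{-p})q\ge q/2$. It ends with $N>M$ with probability at most $5\cdot2^{-p}$, and we count this as a definitive failure.

The atom never leaves $\mathcal D$. After $J$ cycles it is therefore outside $\mathcal D$ with probability at most
$$\frac\epsilon3+\left(1-\frac q2\right)^J+5\cdot2^{-p}\sum_{i\ge0}\left(1-\frac q2\right)^i\le\frac\epsilon3+e^{-qJ/2}+\frac{10\cdot2^{-p}}q .$$
We take $J=\lceil(2/q)\ln(3/\epsilon)\rceil\le CpR^D$. Since $R\le Cp^2\Lambda^2$, our choice of $p$ makes the last term smaller than $\epsilon/3$. The total error is at most $\epsilon$.

From Eq. (13), $t_d\le CR/(\eta^2g)\le CRg^{-3/2}$ and $M\le Cp^2R/g$. Using $\eta\sqrt R=9\sqrt D\,S$, a confinement stage lasts at most $Cp^4Rg^{-3/2}$. The first one may take an additional time $Cp\eta N_0^{3/2}/S\le CN_0^{3/2}/\eta$. Summing over the cycles,
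$$T\le C\left[g^{-3/2}\Lambda^{2D+2}p^{2D+7}+N_0^{3/2}/\eta\right].\tag{19}$$
With $g=x^2/40$ this is Eq. (14).

As an example, take the one-dimensional ground state, with $\bar n=\eta^2$, $\epsilon=\eta^{-2}$ and large $\eta$. Eq. (14) gives $T=O(\eta^4\ln^9\eta)$. By Eq. (5), any sequence of the weak pulses of Refs. [1,3] needs $T\ge e^{\eta^2/176}/(35\eta^2)$.

## V. COOLING INTO A SUPERPOSITION OF LEVELS

Let $D=1$ and $\eta\ge1$. Consider a target $|\psi\rangle=\sum_{n\in\mathcal D}\psi_n|n\rangle$, where $\mathcal D$ is any finite set of at least two levels and $\mu=\min_{n\in\mathcal D}|\psi_n|^2>0$. Let $\mathcal H$ be the span of these levels.

We now allow several sidebands to be driven at once, with the normalization of Eq. (1) applied to all the beams together. In the interaction picture, the model becomes
$$\dot\rho=\mathcal E(\hat K\rho\hat K^\dagger)-\tfrac12\{\hat K^\dagger\hat K,\rho\},\qquad\hat K=\sum_{s,n}\langle n+s|f_s|n\rangle\,|n+s\rangle\langle n| .\tag{20}$$
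Here $\|\hat K\|\le1$, and $\mathcal E$ is the random displacement of Sec. IV D. When only one sideband is driven, the populations obey Eq. (4) and diagonal states remain diagonal.

*Starting from a thermal state, the atom can be brought to $\langle\psi|\rho|\psi\rangle\ge1-\epsilon$, using finitely many beams, in a time*
$$T\le C_\psi\left(\eta^4+\bar n^{3/2}/\eta\right)\ln^{10}(2\eta/\epsilon),\tag{21}$$
*where $C_\psi$ depends only on $\psi$ and $\mathcal W$.*

### A. Cooling mechanism

For fixed $n\ge0$ and $l\ge n$, the amplitudes $\langle l-n|e^{i\kappa X}|l\rangle$ are nonzero multiples of $\kappa^ne^{-\kappa^2/2}L_{l-n}^{(n)}(\kappa^2)$. They are linearly independent functions of $\kappa\in(0,1]$. Up to normalization, finitely many beams can therefore realize any finite list of amplitudes on a given sideband, as in Refs. [4–6]. A cycle consists of two steps built in this way.

- **Emptying.** Let $\chi_1,\dots,\chi_r$ be an orthonormal basis of the states in $\mathcal H$ orthogonal to $\psi$. For each $i$ we drive the sidebands $s=-n$, $n\in\mathcal D$, for a time $\tau=\mu/(4r)$. We choose $\langle0|f_{-n}|n\rangle=\lambda\langle\chi_i|n\rangle$, and $\langle l-n|f_{-n}|l\rangle=0$ for $n<l\le m_*$. The common factor $\lambda>0$ ensures the normalization and depends only on $\psi$. Then $\hat K=\lambda|0\rangle\langle\chi_i|$ on $\mathcal H$, and $\hat K^\dagger|0\rangle=\lambda|\chi_i\rangle$.
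- **Collection.** We run the whole sequence of Sec. IV for the set $\mathcal D$, with an error $\epsilon'\le1/4$. It leaves every state in $\mathcal H$ unchanged.

The collection requires a carrier pulse with the property (P). Choose $f^{(0)}=1-\sum_iA_ie^{i\kappa_iX}$, with real $A_i$ and $0<\kappa_i\le1$, whose carrier amplitudes vanish on $\mathcal D$. For fixed $\kappa>0$ one has $F_n=O(n^{-1/4})$ [11]. These amplitudes therefore exceed $1/2$ above some level $n_1\ge m_*$.

Choose also $f^{(1)}$, with real carrier amplitudes equal to 0 on $\mathcal D$ and to 1 on all other levels up to $n_1$. After normalization, $f^{(0)}+if^{(1)}$ satisfies (P) with a value of $g$ that depends only on $\mathcal D$.

### B. Heating during the emptying step

Let $V=V_B(a^\dagger a)$ with $B=pm_*+2p(p+1)\eta^2$, where $p$ is that of the collection. Eq. (16) gives $\mathcal E^\dagger(V)\le eV$.

Each sideband lowers the level by between 0 and $m_*$ quanta, and $V$ changes by at most a factor $e$ over such a distance. Therefore
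$$\|V^{1/2}\hat KV^{-1/2}\|\le1,\qquad\|V^{-1/2}\hat KV^{1/2}\|\le\sqrt e .$$
Eq. (20) then gives $d\langle V\rangle/dt\le(e+\sqrt e)\langle V\rangle$. The step lasts $\mu/4\le1/8$, so $\langle V\rangle$ at most doubles.

A state initially in $\mathcal H$ thus ends with $N>3B$ with probability at most $2\cdot2^{-p}\le\epsilon'/3$. The same bound holds for the state $\sigma_0=\mathcal E(|0\rangle\langle0|)$. We may therefore use $N_0=3B$ in the collection.

### C. Cooling time

Let $\rho$ be supported in $\mathcal H$, with error $w=1-\langle\psi|\rho|\psi\rangle$. As long as no photon is scattered, the emptying step keeps the atom in $\mathcal H$ and preserves the weight of $\psi$. At least one photon is scattered with probability $aw$, where $a=1-e^{-\lambda^2\tau}$.

Just after the first photon the state is $\sigma_0$, which is diagonal. The collection turns $\sigma_0$ into a diagonal state with weight at least $3/4$ on $\mathcal D$. Any such state has overlap at least $3\mu/4$ with $\psi$.

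The rest of the emptying step changes $\sigma_0$ by at most $r\tau=\mu/4$ in trace distance, because the generator (20) has norm at most 2. The scattered part hence ends with overlap at least $\mu/2$. One cycle gives
$$w\longrightarrow w'\le(1-a\mu/2)\,w .\tag{22}$$

We begin with one collection from the thermal state and then apply $J$ cycles. After each collection we replace the state, for the purpose of the estimate, by its normalized projection on $\mathcal H$. This moves it by at most $\sqrt{\epsilon'}$ in trace distance and does not lower its overlap with $\psi$. The true final error is thus at most
$$e^{-a\mu J/2}+(J+1)\sqrt{\epsilon'} .$$
We take $J=\lceil2\ln(2/\epsilon)/(a\mu)\rceil$ and $\epsilon'=\epsilon^2/(2J+2)^2$. Applying Eq. (19) to each collection gives Eq. (21).

## VI. LIMITATIONS

The scheme of Sec. IV tolerates small imperfections. Suppose that the transition rates out of each level change by at most $\Delta\Gamma$, summed in absolute value. Coupling the two jump processes shows that the final probabilities change by at most $T\Delta\Gamma$.

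If the amplitudes $A$ are wrong by at most $\Delta A\le x/8$, Eq. (11) still holds, and the target leaks at a rate of at most $(\Delta A)^2/4$. The nonresonant terms in the rates of Ref. [3] add a vector of norm at most $\gamma/\omega$ to the state after absorption, so they contribute $\Delta\Gamma\le3\gamma/\omega$. The error is therefore at most
$$\epsilon+\left[\tfrac14(\Delta A)^2+3\gamma/\omega\right]T .\tag{23}$$
The required calibration and sideband resolution are thus also polynomial.

The constants in Eq. (13) were chosen to keep the derivation short, and they are large. Our results establish a scaling and do not provide an optimized laboratory sequence. We do not claim that the exponents are optimal, and we have not bounded the dependence of $C_\psi$ on the superposition.

For $D>1$ we neglect coherences between degenerate levels, as Ref. [3] does. Heating of the trap by sources other than the recoil is not included. Finally, Eq. (5) concerns weak pulses in one dimension, and does not cover the coherent $2\pi$ pulses also proposed in Ref. [1].

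## VII. CONCLUSIONS

We have proved that dynamical cooling can reach every level of a harmonic trap in one, two or three dimensions, at any Lamb-Dicke parameter and in polynomial time. This removes both restrictions of Ref. [3], namely the special values of $\eta$ and the bound $\eta\lesssim4$. In one dimension the method also prepares any finite superposition, for arbitrarily large recoil.

The dark-state pulses transfer little momentum, so their rates are not suppressed by the factor $e^{-\eta^2}$. The recoil of the emitted photons then carries the atom to the target, while two adjacent red sidebands keep it confined. In one dimension some change of this kind is necessary, since weak pulses with a single wave number take an exponentially long time to reach the ground state with high fidelity.
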